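\documentclass[a4paper]{article}
\usepackage{amssymb, latexsym, amsmath, amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\slt}{\mathfrak{sl}_{2}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Automorphisms of $U(\slt)$ and of Related Down-Up Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the automorphism group of the enveloping algebra $U(\slt)$ over an algebraically closed field $\K$ of characteristic $0$. It is the group of odd, area-preserving automorphisms of the affine plane over $\K[t]$, modulo $\pm1$, and it is canonically isomorphic to the group of Poisson automorphisms of $S(\slt)$. The method also gives the automorphism groups of Smith's algebras similar to $U(\slt)$ and of the enveloping algebra of the Heisenberg Lie algebra. In the last section we obtain commutative descriptions of the automorphism groups of $U_q(\slt)$ and of the quantum Heisenberg algebra when $q$ is a root of unity of odd order.
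\end{abstract}

\section*{Introduction}

The enveloping algebras $U(\slt)$ and $U(\hh)$, where $\hh$ is the $3$-dimensional Heisenberg Lie algebra, are the basic examples of the down-up algebras of Benkart and Roby~\cite{BR98} and of the generalized down-up algebras $L(f,r,s,\gamma)$ of Cassidy and Shelton~\cite{CS04}. Carvalho and Lopes~\cite{CL09} computed the automorphism group of $L(f,r,s,\gamma)$ in the conformal Noetherian case, provided $r$ is not a root of unity. They drew attention to two problems lying outside this hypothesis. One is to describe the automorphism groups of $U(\slt)$ and $U(\hh)$. The other is to treat quantum algebras at roots of unity.

For the first problem, the primitive quotients are well understood. Dixmier found generators for the automorphism groups of the Weyl algebra~\cite{jD68} and of the minimal primitive quotients of $U(\slt)$~\cite{jD73}, and Bavula and Jordan~\cite{BJ01} extended this to generalized Weyl algebras. Makar-Limanov~\cite{ML90} did the same for the corresponding commutative surfaces. By comparing these groups, Naurazbekova and Umirbaev~\cite{NU21} showed that the simple quotients of $U(\slt)$ and their Poisson analogues have isomorphic automorphism groups; see also Castellan~\cite{sC23} for Kleinian singularities. The algebras $U(\slt)$ and $U(\hh)$ themselves are harder. They have wild automorphisms, by Joseph~\cite{aJ76} and Alev~\cite{jA86}, although their finite groups of automorphisms were classified by Fleury~\cite{oF98}. The difficulty is the following. An automorphism of $U(\slt)$ is a word in Dixmier's generators whose coefficients are algebraic functions of the Casimir element. These coefficients may have poles, and one has to know for which words all the poles cancel.

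We show that this cancellation takes place in $U(\slt)$ exactly when it takes place in a commutative polynomial ring in two variables. The outcome is Theorem~\ref{T:sl2}:
\[
\Aut_\K U(\slt)\ \simeq\ \big\{\, \phi\in\Aut_{\K[t]}\K[t][X,Y] \ \big|\ \phi \text{ is odd and has Jacobian } 1 \,\big\}\big/\{\pm1\}\ \simeq\ \Aut_{\rm Pois}S(\slt).
\]
Here $t$ corresponds to the Casimir element, and $\phi$ is odd if it commutes with $(X,Y)\mapsto(-X,-Y)$. The second isomorphism gives the analogue for $U(\slt)$ of the conjecture of Belov-Kanel and Kontsevich~\cite{BK05} on Weyl algebras. Theorem~\ref{T:smith} treats all of Smith's algebras~\cite{spS90} with $\deg (f)\geq1$, and Theorem~\ref{T:heis} treats $U(\hh)$. These theorems identify the groups with classical ones and parametrize their elements. They do not provide sets of generators, and we prove nothing about semisimple Lie algebras of higher rank.

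We use reduction modulo $p$ and the action on $p$-th powers. This idea is due to Tsuchimoto~\cite{yT05} and to Belov-Kanel and Kontsevich~\cite{BK05}, and was applied to enveloping algebras by Tikaradze~\cite{aT17}. It suffices for $U(\hh)$. For $U(\slt)$ it does not, because passing to $p$-th powers replaces a central character $\alpha$ by $\alpha^p-\alpha$. The new step, in Section~\ref{S:indep}, turns this to advantage: the set of parameters for which a pole cancels is stable under translation by $\F_p$ and has degree bounded independently of $p$, so it is empty.

Section~\ref{S:roots} concerns the second problem. When $q$ is not a root of unity, the automorphism groups of $U_q(\slt)$ and of the quantum Heisenberg algebra $U_q^+(\mathfrak{sl}_3)$ were found in~\cite{AC92} and in~\cite{pC95,AD96}, and Yakimov~\cite{mY14} determined that of $U_q^+(\mathfrak g)$ for every simple $\mathfrak g$. The root of unity case of $U_q^+(\mathfrak g)$ is listed as unknown in~\cite{LY16}. In Theorems~\ref{T:uq} and~\ref{T:hq} we describe the groups of $U_q(\slt)$ and $U_q^+(\mathfrak{sl}_3)$ for $q$ of odd order.

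\section{Generalized Weyl algebras}\label{S:gwa}

Throughout, $\K$ is an algebraically closed field of characteristic $0$ and $n$ is a positive integer. The group of units of a ring $R$ is denoted by $R^*$.

\subsection{Preliminaries}

Let $D$ be a commutative ring, $\sigma$ an automorphism of $D$ and $a\in D$. The generalized Weyl algebra $D(\sigma,a)$ of Bavula~\cite{vB93} is generated over $D$ by $x$ and $y$, with relations
\[
xz=\sigma(z)x,\qquad zy=y\sigma(z)\quad (z\in D),\qquad yx=a,\qquad xy=\sigma(a).
\]
It is $\Z$-graded, with components $Dx^j$ and $Dy^j$. It is a domain if $D$ is a domain and $a\neq0$.

A \emph{pair} $(a,\hbar)$ over a commutative ring $R$ consists of a monic polynomial $a\in R[h]$ of degree $n$ and an element $\hbar\in R$. We set $W_R(a,\hbar)=R[h](\sigma,a)$, where $\sigma(h)=h-\hbar$. Thus
\begin{equation}\label{E:rels}
[h,x]=\hbar x,\qquad [h,y]=-\hbar y,\qquad yx=a(h),\qquad xy=a(h-\hbar).
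\end{equation}
This algebra is $R$-free with basis $\{h^ix^j,\ h^iy^{j+1}\mid i,j\geq0\}$. We filter it by $\deg h=2$ and $\deg x=\deg y=n$; the associated graded algebra is the commutative algebra $W_R(h^n,0)$. If $\hbar=0$ then $W_R(a,0)$ has the Poisson bracket
\[
\{h,x\}=x,\qquad \{h,y\}=-y,\qquad \{y,x\}=a'(h).
\]

\subsection{Elementary automorphisms}\label{SS:elem}

Let $b$ be a polynomial over $R$ with zero constant term and let $\lambda\in R^*$. There are $R$-automorphisms of $W_R(a,\hbar)$ given by
\begin{align*}
e_b&:\quad x\mapsto x, && h\mapsto h+b(x), && y\mapsto a(h+b(x))\,x^{-1};\\
e'_b&:\quad y\mapsto y, && h\mapsto h+b(y), && x\mapsto y^{-1}a(h+b(y));\\
\theta_\lambda&:\quad h\mapsto h, && x\mapsto\lambda x, && y\mapsto\lambda^{-1}y.
\end{align*}
The formula for $e_b(y)$ makes sense because $a(h+b(x))-a(h)$ is a multiple of $x$, and likewise for $e'_b(x)$. No denominators are involved, so these maps exist in every characteristic. In characteristic $0$, with $\hbar$ invertible, the $e_b$ and $e'_b$ are the products of maps $\exp(\lambda\ad x^m)$ and of maps $\exp(\lambda\ad y^m)$, respectively. For $\hbar=0$ they are the corresponding Hamiltonian flows.

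A \emph{word} over $R$ is a formal product of symbols $e_b$, $e'_b$, $\theta_\lambda$. The same word acts on $W_R(a,\hbar)$ for every pair $(a,\hbar)$. If $\F$ is an algebraically closed field of characteristic $0$, we write $G_\F(a,\hbar)$ for the group of automorphisms of $W_\F(a,\hbar)$ induced by words over $\F$.

A polynomial $a$ of degree $n$ is \emph{reflective} if $a(c-h)=(-1)^na(h)$ for some scalar $c$. In that case there is a further automorphism
\[
\omega:\quad x\mapsto y,\qquad y\mapsto(-1)^nx,\qquad h\mapsto c+\hbar-h.
\]
We will use the following known results. Those originally stated over $\mathbb C$ hold over $\F$ by the Lefschetz principle.

\begin{theorem}\label{T:known}
Let $\F$ be algebraically closed of characteristic $0$, and set $W=W_\F(a,\hbar)$ and $G=G_\F(a,\hbar)$.
\begin{enumerate}
\item {\rm(\cite{jD68,jD73}, \cite[Thm.~3.29]{BJ01})} If $\hbar\neq0$ then $\Aut_\F W$ is generated by $G$ and, when $a$ is reflective, $\omega$. If moreover $n\leq 2$ then $\Aut_\F W=G$.
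\item {\rm(\cite[Thm.~3.28]{BJ01})} $W_\F(a,1)\simeq W_\F(\tilde a,1)$ if and only if $\tilde a(h)=\lambda a(c\pm h)$ for some $\lambda,c\in\F$.
\item {\rm(\cite{ML90})} If $\hbar=0$ and $n\geq2$ then $\Aut_\F W$ is generated by $G$, the involution $\iota$ which fixes $h$ and interchanges $x$ and $y$, and the maps $(x,y,h)\mapsto(x,\lambda^ny,\lambda h+c)$ for which $a(\lambda h+c)=\lambda^na(h)$.
\end{enumerate}
\end{theorem}

The additional generators in (c) normalize $G$ and rescale the bracket by $-1$ and by $\lambda^{\pm1}$. Hence the group of Poisson automorphisms of $W_\F(a,0)$ is $G\cup G\omega$ if $a$ is reflective, and $G$ otherwise. For $n=2$ it is $G$, because $\omega$ lies in the group $\mathrm{PGL}_2(\F)$ generated by the $e_b$ and $e'_b$ with $b$ linear. For $n=1$ it is $G$ by Jung's theorem~\cite{hJ42}.

From now on, when $R$ is $\K[t]$ or $\K[t^{\pm1}]$, we take $\F=\overline{\K(t)}$ and define
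\[
G_R(a,\hbar)=\{\phi\in\Aut_RW_R(a,\hbar)\mid \text{the $\F$-linear extension of $\phi$ lies in } G_\F(a,\hbar)\}.
\]
Elements of this group need not be given by words over $R$.

\subsection{Automorphisms of the plane}\label{SS:plane}

Let the group $\mu_n$ of $n$-th roots of unity act on $R[X,Y]$ by $(X,Y)\mapsto(\zeta X,\zeta^{-1}Y)$. Then
\[
W_R(h^n,0)=R[X,Y]^{\mu_n},\qquad x=X^n,\quad y=Y^n,\quad h=XY,\quad \{Y,X\}=1/n.
\]
Let $C_n(R)$ be the group of $R$-automorphisms of $R[X,Y]$ which have Jacobian $1$ and commute with $\mu_n$. If $n\geq3$, such an automorphism fixes the origin and has diagonal linear part $\operatorname{diag}(\lambda,\lambda^{-1})$. We then write $N_n(R)$ for the normal subgroup defined by $\lambda=1$.

\begin{lemma}\label{L:plane}
Restriction to $\mu_n$-invariants gives the following isomorphisms.
\begin{enumerate}
\item $G_\F(h^n,0)\simeq C_n(\F)/\mu_n$, for any algebraically closed field $\F$ of characteristic $0$.
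\item $G_R(h^n,0)\simeq C_n(R)/\mu_n$, for $R=\K[t]$.
\item $G_R(h^n,0)\simeq N_n(R)\rtimes\{\theta_\lambda\mid\lambda\in R^*\}$, for $R=\K[t^{\pm1}]$ and $n\geq3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Galois theory, restriction has kernel $\mu_n$. Its image consists of Poisson automorphisms. The map $e_b$ lifts to $(X,Y)\mapsto(X,Y+b(X^n)/X)$, and $e'_b$ and $\theta_\lambda$ lift similarly, so the image contains $G_\F(h^n,0)$. If $n\geq3$, the lifts of $\omega$ do not commute with $\mu_n$, since one of them is $(X,Y)\mapsto(Y,-X)$. Now (a) follows from the description of the Poisson automorphisms above.

(b) Let $\phi\in G_R(h^n,0)$ and let $(P,Q)\in C_n(\F)$ be a lift. Then $P^n=\phi(x)$ lies in $R[X,Y]$, so all Galois conjugates of $P$ over $\K(t)$ are proportional to $P$. Hence $P=cP_1$, with $c\in\F$ and $P_1\in R[X,Y]$ primitive. The polynomial $\phi(x)$ is also primitive, because $\phi$ remains an automorphism modulo each prime of $R$. By Gauss's lemma $c^n\in\K^*$, so $P\in R[X,Y]$. The same applies to $Q$ and to the inverse, so $(P,Q)\in C_n(R)$. The converse follows from (a).

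(c) Let $(P,Q)$ be as before, with linear part $\operatorname{diag}(\lambda,\lambda^{-1})$. Then $\lambda^n$ and $\lambda^{-n}$ are coefficients of $\phi(x)$ and $\phi(y)$, so $\phi\mapsto\lambda^n$ is a homomorphism to $R^*$, split by $\theta$. If $\lambda^n=1$ there is a unique lift with $\lambda=1$. By uniqueness it is Galois invariant. As $P^n,Q^n\in R[X,Y]$ and this ring is normal, $P,Q\in R[X,Y]$. The same holds for the inverse, so the lift lies in $N_n(R)$.
\end{proof}

\section{Independence of the parameters}\label{S:indep}

In this section we prove that $G_R(a,\hbar)$ does not depend on the pair $(a,\hbar)$. It is convenient to write $W(\alpha,\hbar)$ for $W(a,\hbar)$ when $\alpha=(\alpha_1,\dots,\alpha_n)$ and $a=\prod_i(h-\alpha_i)$.

\subsection{Positive characteristic}

Let $k$ be an algebraically closed field of characteristic $p>n$. For $(\alpha,\hbar)\in k^{n+1}$ define $\beta=\beta(\alpha,\hbar)\in k^n$ by
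\[
\beta_i^p=\alpha_i^p-\hbar^{p-1}\alpha_i .
\]

\begin{lemma}\label{L:frob}
Let $k'$ be a field containing $k$. There is an injective ring homomorphism $\Phi:W_{k'}(\beta,0)\to W_{k'}(\alpha,\hbar)$ with $\Phi(c)=c^p$ for $c\in k'$ and
\[
\Phi(x)=x^p,\qquad \Phi(y)=y^p,\qquad \Phi(h)=h^p-\hbar^{p-1}h .
\]
If all the polynomials $b$ occurring in a word $w$ over $k'$ have degree less than $p$, then $\Phi\circ w=w\circ\Phi$.
\end{lemma}

\begin{proof}
By~\eqref{E:rels} the three displayed elements are central. Since $\prod_{j\in\F_p}(z+j\hbar)=z^p-\hbar^{p-1}z$, we have
\[
y^px^p=\prod_{j\in\F_p}a(h+j\hbar)=\prod_i\big(h^p-\hbar^{p-1}h-\beta_i^p\big).
\]
So $\Phi$ is well defined. It maps the standard basis to linearly independent elements, so it is injective.

The space $k'[x]$ is commutative and stable under $\ad h$. Jacobson's formula therefore gives
\[
(h+b(x))^p=h^p+b(x)^p+(\ad h)^{p-1}b(x)=h^p+b(x)^p+\hbar^{p-1}b(x),
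\]
because $(m\hbar)^{p-1}=\hbar^{p-1}$ for $0<m<p$. Hence $e_b\Phi(h)=\Phi(h)+b(x)^p=\Phi e_b(h)$. The maps $e_b\Phi$ and $\Phi e_b$ also agree on $x$. They then agree on $y$, by the relation $yx=a(h)$ and the absence of zero divisors. The case of $e'_b$ is symmetric, and that of $\theta_\lambda$ is clear.
\end{proof}

\begin{lemma}\label{L:faithful}
A $k$-endomorphism $\phi$ of $W_k(\alpha,\hbar)$ which fixes the image of $\Phi$ pointwise is the identity.
\end{lemma}

\begin{proof}
In a commutative domain of characteristic $p$, $p$-th roots are unique. This settles the case $\hbar=0$, so assume $\hbar\neq0$. Applied to the associated graded algebra, the same remark shows that $\phi(x)$, $\phi(y)$, $\phi(h)$ have the same leading terms as $x$, $y$, $h$. In particular $\phi(x)=x+c$ and $\phi(y)=y+c'$, with $c,c'\in k[h]$ of filtration degree less than $n$.

If $n=1$ then $c$ and $c'$ are scalars with zero $p$-th powers, and we are done, as $x$ and $y$ generate the algebra. If $n\geq2$ then $\phi(h)=h+\nu$ with $\nu\in k$. The first two relations in~\eqref{E:rels} give $c=c'=0$. The third gives $a(h+\nu)=a(h)$, so $n\nu=0$ and $\nu=0$.
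\end{proof}

\begin{lemma}\label{L:grid}
Let $V\subseteq k^{n+1}$ be the set of common zeros of some polynomials of degree less than $p$. Assume that
\begin{equation}\label{E:sat}
(\alpha,\hbar)\in V\iff(\beta(\alpha,\hbar),0)\in V .
\end{equation}
Then $V$ is either empty or all of $k^{n+1}$.
\end{lemma}

\begin{proof}
If $V$ is not empty, it contains a point $(\beta_0,0)$. Given $\hbar\neq0$, choose $\alpha$ with $\beta(\alpha,\hbar)=\beta_0$. Then $\beta(\alpha+\hbar j,\hbar)=\beta_0$ for all $j\in\F_p^n$, so $V$ contains $(\alpha+\hbar\F_p^n)\times\{\hbar\}$. A polynomial of degree less than $p$ which vanishes on this grid vanishes on $k^n\times\{\hbar\}$. As $\hbar\neq0$ is arbitrary, $V=k^{n+1}$.
\end{proof}

\subsection{Cancellation of poles}

Let $w$ be a word over $\K((\tau))$ and let $(a,\hbar)$ be a pair over $\K[[\tau]]$. We say that $w$ is \emph{regular} at $(a,\hbar)$ if it maps $W_{\K[[\tau]]}(a,\hbar)$ into itself. It then induces an endomorphism $\bar w$ of the reduction of this algebra modulo $\tau$.

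We write $\ord$ for the least $\tau$-order of the coefficients of an element in the standard basis. It is a valuation, because the reduction modulo $\tau$ is a domain.

\begin{proposition}\label{P:key}
Let $w$ be a word over $\K((\tau))$.
\begin{enumerate}
\item The integers $\ord w(x)$ and $\ord w(y)$ are the same for all pairs over $\K[[\tau]]$. If $w$ is regular at one pair, then it is regular at all of them.
\item Assume $w$ is regular. If $\bar w$ is the identity for one pair, then it is the identity for all of them.
\end{enumerate}
\end{proposition}

\begin{proof}
For a ring $S$, let $\mathcal W_S$ be the algebra $W(\alpha,\hbar)$ over the polynomial ring $S[\alpha_1,\dots,\alpha_n,\hbar]$. The elements $w(x),w(y),w(h)$ of $\mathcal W_{\K((\tau))}$ are symmetric in the $\alpha_i$, and they specialize to the corresponding elements for every pair.

(a) Write $w(x)=\tau^m(z+\tau z_1+\cdots)$ with $0\neq z\in\mathcal W_\K$. Let $V\subsetneq\K^{n+1}$ be the set of points at which $z$ specializes to $0$. For a pair $(a,\hbar)$ over $\K[[\tau]]$, we have $\ord w(x)=m$ unless the roots of $a$ modulo $\tau$, together with the residue of $\hbar$, give a point of $V$. So we must show that $V$ is empty. Suppose that $v\in V$.

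The coefficients of $w(x)$, $w(y)$, $w(h)$ are polynomials over $\Z$ in the coefficients of $w$ and in the inverses of the $\lambda$ for which $\theta_\lambda$ occurs in $w$. Truncating the coefficients of $w$ at a sufficiently high order therefore changes no term of order at most $\max(m,0)$. So we may assume that they are Laurent polynomials. Choose a finitely generated subring $S$ of $\K$ such that $w$ is a word over $S((\tau))$, the point $v$ lies in $S^{n+1}$, and some nonzero scalar coefficient of $z$ is a unit of $S$. There are homomorphisms $S\to k$, with $k$ algebraically closed of arbitrarily large characteristic $p$. Take $p$ larger than $n$, than the degrees of the polynomials occurring in $w$, and than the degree of $z$ in $(\alpha,\hbar)$.

Let $V_k\subseteq k^{n+1}$ be the set of points at which the image of $z$ in $\mathcal W_k$ specializes to $0$. By the choice of $S$, it is neither empty nor all of $k^{n+1}$. A point $(\alpha,\hbar)$ lies in $V_k$ precisely when $\ord w(x)>m$ in $W_{k((\tau))}(\alpha,\hbar)$. Apply Lemma~\ref{L:frob} with $k'=k((\tau))$. It gives
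\[
\Phi(w(x))=w(x)^p,
\]
where $w(x)$ is computed at $(\beta,0)$ on the left and at $(\alpha,\hbar)$ on the right. The map $\Phi$ multiplies orders by $p$, since it sends $\tau$ to $\tau^p$ and is injective on $W_k(\beta,0)$. Hence $\ord w(x)$ is the same at $(\beta,0)$ and at $(\alpha,\hbar)$. Thus $V_k$ satisfies~\eqref{E:sat}, contradicting Lemma~\ref{L:grid}.

The argument for $w(y)$ is the same. If $w(x)$ and $w(y)$ have nonnegative order, then so does $w(h)$, because $a(w(h))=w(y)w(x)$ and $a$ is monic. This proves (a).

(b) By (a), $w$ induces an endomorphism $\bar w$ of $\mathcal W_\K$. Let $V\subseteq\K^{n+1}$ now be the set of points at which $\bar w$ specializes to the identity. It is defined by the coefficients of $\bar w(x)-x$, $\bar w(y)-y$ and $\bar w(h)-h$. Suppose that $V$ is neither empty nor all of $\K^{n+1}$. As in (a), reduction modulo a large prime $p$ gives a set $V_k$ with the same two properties, defined by polynomials of degree less than $p$.

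By Lemma~\ref{L:frob}, $\Phi\circ\bar w=\bar w\circ\Phi$. If $\bar w$ is the identity at $(\alpha,\hbar)$, it is the identity at $(\beta,0)$, as $\Phi$ is injective. The converse holds by Lemma~\ref{L:faithful}. So $V_k$ satisfies~\eqref{E:sat}, again contradicting Lemma~\ref{L:grid}.
\end{proof}

\subsection{The canonical isomorphisms}

Let $\F$ be any algebraically closed field of characteristic $0$. Apply Proposition~\ref{P:key}(b), with $\F$ in place of $\K$, to words with constant coefficients. This gives the following statement (compare~\cite{NU21,sC23}).

\begin{corollary}\label{C:field}
A word over $\F$ acts trivially on $W_\F(a,\hbar)$ for one pair if and only if it does so for all pairs. Hence there are canonical isomorphisms $G_\F(a,\hbar)\simeq G_\F(\tilde a,\tilde\hbar)$, matching automorphisms given by the same word.
\end{corollary}

\begin{theorem}\label{T:indep}
Let $R$ be $\K[t]$ or $\K[t^{\pm1}]$, and let $(a,\hbar)$ and $(\tilde a,\tilde\hbar)$ be pairs over $R$. The canonical isomorphism over $\F=\overline{\K(t)}$ restricts to an isomorphism
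\[
G_R(a,\hbar)\simeq G_R(\tilde a,\tilde\hbar).
\]
If $R=\K[t]$, then $G_R(a,\hbar)\simeq C_n(\K[t])/\mu_n$. In this case, for each $c\in\K$, setting $t=c$ maps $G_R(a,\hbar)$ to the group $G_\K$ of the specialized pair, compatibly with the canonical isomorphisms.
\end{theorem}

\begin{proof}
Let $\phi\in G_R(a,\hbar)$ be given by a word $w$ over $\F$, and let $\tilde\phi$ be the automorphism of $W_\F(\tilde a,\tilde\hbar)$ given by $w$. As $\phi$ is defined over $\K(t)$, every Galois conjugate of $w$ also gives $\phi$. By Corollary~\ref{C:field}, every Galois conjugate of $w$ gives $\tilde\phi$. So $\tilde\phi$ is defined over $\K(t)$.

Let $t-c$ be a prime of $R$. The coefficients of $w$ lie in a finite extension of $\K(t)$, whose completion at a place above $c$ is a field $\K((\tau))$. Regarded as a word over $\K((\tau))$, $w$ is regular at $(a,\hbar)$. By Proposition~\ref{P:key}(a) it is regular at $(\tilde a,\tilde\hbar)$. Hence the coefficients of $\tilde\phi(x),\tilde\phi(y),\tilde\phi(h)$ have no pole at $c$. As $c$ is arbitrary, they lie in $R$. The same holds for $\tilde\phi^{-1}$, so $\tilde\phi\in G_R(\tilde a,\tilde\hbar)$. The two pairs play symmetric roles, and the first statement follows.

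Now let $R=\K[t]$. Lemma~\ref{L:plane}(b) identifies the group with $C_n(\K[t])/\mu_n$. For the pair $(h^n,0)$, the specialization of $w$ at $c$ comes from $C_n(\K)$, so it is given by a word $w_0$ over $\K$. By Proposition~\ref{P:key}(b) applied to $w_0^{-1}w$, the specialization of $w$ at $c$ is given by $w_0$ for every pair.
\end{proof}

\section{Automorphisms of $U(\slt)$ and similar algebras}\label{S:main}

In this section $R=\K[t]$. Recall that $L(f,r,s,\gamma)$ is generated by $d,u,h$, with relations
\[
dh-rhd+\gamma d=0,\qquad hu-ruh+\gamma u=0,\qquad du-sud+f(h)=0 .
\]

\subsection{Smith's algebras}

Smith's algebras are the algebras $L=L(f,1,1,1)$. Assume $\deg (f)=n-1\geq1$, and choose $g$ with $g(h)-g(h-1)=f(h)$. After rescaling $u$ and translating $h$, we may assume that $g$ is monic and has no terms of degree $n-1$ or $0$. Setting $x=d$, $y=u$ and $t=g(h)-ud$, we obtain
\[
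L=W_R(g-t,1).
\]
The center of $L$ is $\K[t]$~\cite{spS90}. With this normalization the mean of the roots of $f$ is $1/2$, and it follows that $f$ is reflective if and only if $g(-h)=(-1)^ng(h)$. In that case $L$ has the automorphism
\[
\omega_L:\quad x\mapsto y,\qquad y\mapsto(-1)^nx,\qquad h\mapsto1-h,\qquad t\mapsto(-1)^nt .
\]

\begin{theorem}\label{T:smith}
Let $L=L(f,1,1,1)$ with $\deg (f)=n-1\geq1$.
\begin{enumerate}
\item If $n=2$, or if $f$ is not reflective, then $\Aut_\K L\simeq C_n(\K[t])/\mu_n$.
\item Otherwise $\Aut_\K L$ has a subgroup of index $2$ isomorphic to $C_n(\K[t])/\mu_n$, and the other coset is represented by $\omega_L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\phi\in\Aut_\K L$. Then $\phi(t)=\lambda t+\nu$ for some $\lambda\in\K^*$, $\nu\in\K$. For each $c\in\K$, $\phi$ induces an isomorphism $W_\K(g-c',1)\simeq W_\K(g-c,1)$, where $c'=\lambda c+\nu$. By Theorem~\ref{T:known}(b) and the normalization of $g$, either $c'=c$, or $f$ is reflective and $c'=(-1)^nc$. One of these alternatives holds for infinitely many $c$. So either $\phi(t)=t$, or $f$ is reflective, $n$ is odd and $\phi(t)=-t$. In the second case $\omega_L\phi$ fixes $t$.

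An automorphism fixing $t$ extends to $W_\F(g-t,1)$. The polynomial $g-t$ is reflective over $\F$ exactly when $f$ is reflective and $n$ is even, and then $\omega=\omega_L$. By Theorem~\ref{T:known}(a), $\Aut_\K L$ is therefore $G_R(g-t,1)$ in case (a), and $G_R(g-t,1)\cup G_R(g-t,1)\,\omega_L$ in case (b). Theorem~\ref{T:indep} identifies $G_R(g-t,1)$.

It remains to see that $\omega_L\notin G_R(g-t,1)$ in case (b). This is clear if $n$ is odd. If $n$ is even, note that $\omega_L\theta_\lambda\omega_L^{-1}=\theta_\lambda^{-1}$ for all $\lambda\in\F^*$. No element of $G_\F(g-t,1)\simeq C_n(\F)/\mu_n$ has this property, because for $n\geq3$ the linear part defines a homomorphism from this group to $\F^*$ which sends $\theta_\lambda$ to $\lambda$.
\end{proof}

\subsection{The group $\Aut_\K U(\slt)$}

Let $E,F,H$ be the standard basis of $\slt$, and put $x=E$, $y=-F$. Then
\begin{align*}
U(\slt)&=W_R(h^2-t,1), & h&=\tfrac12(H+1), & t&=\tfrac14(H+1)^2+FE,\\
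S(\slt)&=W_R(h^2-t,0), & h&=\tfrac12H, & t&=\tfrac14H^2+FE,
\end{align*}
where $S(\slt)$ has its usual Poisson bracket.

\begin{theorem}\label{T:sl2}
The following groups are canonically isomorphic:
\begin{enumerate}
\item $\Aut_\K U(\slt)$;
\item the group of Poisson automorphisms of $S(\slt)$, which is the group of automorphisms of $\K[E,F,H]$ that fix $H^2+4EF$ and have Jacobian $1$;
\item the group of pairs $(P,Q)$ of odd polynomials in $X,Y$ over $\K[t]$ which define a $\K[t]$-automorphism of $\K[t][X,Y]$ with Jacobian $1$, modulo $(P,Q)\sim(-P,-Q)$.
\end{enumerate}
If $\phi\in\Aut_\K U(\slt)$ corresponds to $(P,Q)$, then for each $c\in\K$ the automorphism induced by $\phi$ on the primitive quotient $U(\slt)/\langle t-c\rangle$ corresponds to $(P,Q)|_{t=c}$.
\end{theorem}

\begin{proof}
By the proof of Theorem~\ref{T:smith}, the group in (a) is $G_R(h^2-t,1)$.

Let $\phi$ be a Poisson automorphism of $S(\slt)$. It preserves the Poisson center $\K[t]$, and it fixes the origin, which is the only point where the bracket vanishes. So $\phi(t)=\lambda t$. The linear part of $\phi$ is a Lie algebra automorphism and therefore fixes $t$. Comparing terms of lowest degree gives $\lambda=1$. Up to a constant factor, $\{z_1,z_2\}$ is the Jacobian determinant of $(t,z_1,z_2)$, so the two descriptions in (b) agree. By the remarks following Theorem~\ref{T:known}, the group in (b) is $G_R(h^2-t,0)$.

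The group in (c) is $C_2(\K[t])/\mu_2$. All the statements now follow from Theorem~\ref{T:indep}.
\end{proof}

In particular, suppose that an automorphism $\phi_c$ of $U(\slt)/\langle t-c\rangle$ is given for every $c\in\K$. These come from a single automorphism of $U(\slt)$ if and only if the corresponding automorphisms of the plane, each defined up to sign, can be chosen to depend polynomially on $c$.

\begin{remark}
The isomorphisms are effective. Given $(P,Q)$ as in (c), factor it over $\K(t)$ into odd elementary maps, and apply the resulting word to $U(\slt)$. For example, the pair
\[
P=X+t(tY+X^3),\qquad Q=Y-t^{-1}(P^3-X^3)
\]
corresponds to $e_b\,e'_{\tilde b}\,e_b^{-1}$, where $b(x)=x^2/t$ and $\tilde b(y)=t^2y$. The map $\exp(t\ad E)$ corresponds to a linear shear of the plane and to Nagata's automorphism $\exp(t\{E,\cdot\})$ of $\K[E,F,H]$.
\end{remark}

\subsection{The Heisenberg Lie algebra}

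Let $\hh$ have basis $x,y,t$, with $[y,x]=t$ central. Then $U(\hh)=W_R(h,t)$, with $n=1$ and $h=yx$.

\begin{theorem}\label{T:heis}
There are canonical isomorphisms
\[
\Aut_\K U(\hh)\simeq\Aut_{\rm Pois}S(\hh)=C_1(\K[t])\rtimes\K^*,
\]
where $C_1(\K[t])$ is the group of $\K[t]$-automorphisms of $\K[t][x,y]$ with Jacobian $1$, and $\lambda\in\K^*$ acts by $(x,y,t)\mapsto(\lambda x,y,\lambda t)$.
\end{theorem}

\begin{proof}
In both algebras the (Poisson) center is $\K[t]$ and the brackets generate the ideal $\langle t\rangle$. So every automorphism rescales $t$, and each group is the semidirect product of its $R$-linear part by the indicated torus. For $S(\hh)$ the $R$-linear part is $C_1(R)$. For $U(\hh)$ it is $G_R(h,t)$, by Theorem~\ref{T:known}(a), and this is isomorphic to $C_1(R)$ by Theorem~\ref{T:indep}. In both algebras the elementary automorphisms are $y\mapsto y+b(x)/x$ and $x\mapsto x+b(y)/y$. After extending $t\mapsto\lambda t$ to $\F$, we see that conjugation by $\lambda$ transforms them by the same formulas. So the isomorphism is $\K^*$-equivariant.
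\end{proof}

Comparing Theorems~\ref{T:sl2} and~\ref{T:heis}, we obtain a direct relation between the two groups.

\begin{corollary}
Let $\theta$ be the involution $(x,y,t)\mapsto(-x,-y,t)$ of $U(\hh)$. Then $\Aut_\K U(\slt)$ is isomorphic to the centralizer of $\theta$ in $\Aut_{\K[t]}U(\hh)$, modulo $\theta$.
\end{corollary}

\section{Quantum algebras at roots of unity}\label{S:roots}

In this section $q\in\K^*$ has odd order $\ell\geq3$.

\subsection{Lifting automorphisms}\label{SS:lift}

Let $A=D(\sigma,a)$, where $D$ is $\K[h,k]$ or $\K[h,k^{\pm1}]$ and $\sigma$ has order $\ell$. Assume that $a,\sigma(a),\dots,\sigma^{\ell-1}(a)$ are pairwise non-associate primes, and write $\operatorname{Nm}(z)=\prod_{i=0}^{\ell-1}\sigma^i(z)$. The elements $\xi=x^\ell$ and $\eta=y^\ell$ are central. Together with $D$ they generate the commutative algebra
\[
B=D[\xi,\eta]/\langle\xi\eta-\operatorname{Nm}(a)\rangle .
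\]
It is a normal domain, since $\operatorname{Nm}(a)$ is squarefree. We extend $\sigma$ to $B$ by fixing $\xi$ and $\eta$. Reducing the $\Z$-grading modulo $\ell$ gives $A=\bigoplus_{i\in\Z/\ell\Z}A_i$, where
\[
A_i=\{z\in A\mid zb=\sigma^i(b)z\ \text{ for all } b\in B\},\qquad A_0=B .
\]

Let $J=\langle\xi,a\rangle\subseteq B$. The primes $\sigma^i(J)$ are the components of the reduced divisor $\dv(\xi)$, and $B[\xi^{-1}]=D[\xi^{\pm1}]$ is factorial. Hence $B^*=D^*$ and
\begin{equation}\label{E:cl}
\Cl(B)=\Big(\bigoplus_{i=0}^{\ell-1}\Z\,[\sigma^iJ]\Big)\Big/\Z\sum_{i=0}^{\ell-1}[\sigma^iJ].
\end{equation}
We have $J^{-1}=B+B\eta/a$. From $y=ax^{-1}$ and $y^{\ell-1}=x\eta/a$ we obtain
\[
A_{-1}=Jx^{-1},\qquad A_1=xJ^{-1}.
\]

\begin{lemma}\label{L:lift}
Assume that every $\sigma$-invariant unit of $B$ is of the form $\operatorname{Nm}(z)$ with $z\in B^*$. Let $\psi\in\Aut_\K B$ commute with $\sigma$. Then $\psi$ extends to an automorphism of $A$ if and only if it fixes $[J]\in\Cl(B)$. The automorphisms of $A$ which are trivial on $B$ are those given by $x\mapsto xz$, with $z\in B^*$ and $\operatorname{Nm}(z)=1$.
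\end{lemma}

\begin{proof}
An extension of $\psi$ preserves each $A_i$, so it sends $x$ to $xz$ for some $z$ in the fraction field of $B$. From $A_{-1}=Jx^{-1}$ we get $\psi(J)=zJ$. If $\psi$ is the identity, then $z$ is a unit, and $\operatorname{Nm}(z)=1$ because $(xz)^\ell=\xi\operatorname{Nm}(z)$.

Conversely, suppose $\psi(J)=zJ$. Applying $\psi$ to $\dv(\xi)=\sum_i\sigma^i(J)$ shows that $\psi(\xi)$ and $\xi\operatorname{Nm}(z)$ differ by a $\sigma$-invariant unit. After multiplying $z$ by a unit, we may assume they are equal. The quotient division ring of $A$ is the cyclic algebra generated over the fraction field of $B$ by $x$, with $xb=\sigma(b)x$ and $x^\ell=\xi$. So $x\mapsto xz$ extends $\psi$ to this division ring. The extension maps each of $B$, $Jx^{-1}$ and $xJ^{-1}$ onto itself, and these generate $A$.
\end{proof}

\subsection{The algebra $U_q(\slt)$}

The algebra $U_q(\slt)$ has generators $E,F,k^{\pm1}$ and relations $kE=q^2Ek$, $kF=q^{-2}Fk$, $[E,F]=(k-k^{-1})/(q-q^{-1})$. It equals $D(\sigma,a)$, where $x=E$, $y=(q-q^{-1})^2F$, $h$ is the Casimir element, and
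\[
D=\K[h,k^{\pm1}],\qquad \sigma(h)=h,\qquad\sigma(k)=q^{-2}k,\qquad a=h-qk-q^{-1}k^{-1}.
\]
Put $t=k^\ell$ and $R=\K[t^{\pm1}]$. Let $T_\ell$ be the polynomial defined by $T_\ell(z+z^{-1})=z^\ell+z^{-\ell}$. Then $\operatorname{Nm}(a)=T_\ell(h)-t-t^{-1}$, which we denote by $a_\ell$. The center of $U_q(\slt)$ is $Z=B^\sigma=W_R(a_\ell,0)$, with $\xi,\eta$ in the roles of $x,y$, and $B=Z\otimes_R\K[k^{\pm1}]$.

\begin{theorem}\label{T:uq}
The automorphisms of $U_q(\slt)$ which fix $k$ form a normal subgroup $\mathcal G$ of index $4$. There is a central extension
\[
1\longrightarrow\mu_\ell\longrightarrow\mathcal G\longrightarrow N_\ell(\K[t^{\pm1}])\rtimes\K[t^{\pm1}]^*\longrightarrow1,
\]
in which $\mu_\ell$ is generated by conjugation by $k$.
\end{theorem}

\begin{proof}
The units of $U_q(\slt)$ are the $\lambda k^i$, and $k$ acts by $\pm1$ on the one-dimensional modules. So every automorphism sends $k$ to one of $\pm k^{\pm1}$. All four occur, as we see from $(E,F,k)\mapsto(E,-F,-k)$ and $(E,F,k)\mapsto(F,E,k^{-1})$. This proves the first statement.

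Elements of $\mathcal G$ preserve $B$, which is the centralizer of $k$. They act on $B$ through $R$-automorphisms of $Z$, so they commute with $\sigma$. Since $\operatorname{Nm}(\lambda k^i)=\lambda^\ell t^i$, Lemma~\ref{L:lift} applies. It shows that $\mathcal G/\mu_\ell$ is the stabilizer of $[J]$ in $\Aut_RZ$. Conjugation by $k$ is clearly central in $\mathcal G$.

Embed $\K[k^{\pm1}]$ in $\F=\overline{\K(t)}$. The class group of $W_\F(a_\ell,0)$ has the same presentation~\eqref{E:cl}, so the stabilizer may be computed over $\F$. The polynomial $a_\ell$ has no term of degree $\ell-1$ and has nonzero terms of degrees $\ell-2$ and $0$. As $\ell$ is odd, Theorem~\ref{T:known}(c) shows that $\Aut_\F W_\F(a_\ell,0)=G\cup G\iota$, where $G=G_\F(a_\ell,0)$.

The maps $e_b$ and $\theta_\lambda$ fix $J$. The maps $e'_b$ fix the ideal $\langle\eta,a\rangle$, whose class is $-[J]$. So $G$ fixes $[J]$. On the other hand $\iota$ sends $[J]$ to $-[J]$, and $2[J]\neq0$ by~\eqref{E:cl}. Hence $\mathcal G/\mu_\ell=G_R(a_\ell,0)$. Now apply Theorem~\ref{T:indep} and Lemma~\ref{L:plane}(c).
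\end{proof}

\subsection{The quantum Heisenberg algebra}

The quantum Heisenberg algebra $\mathbb H_q=U_q^+(\mathfrak{sl}_3)$ is the down-up algebra $A(q+q^{-1},-1,0)$. It equals $D(\sigma,a)$ for
\[
D=\K[h,k],\qquad\sigma(h)=qh,\qquad\sigma(k)=q^{-1}k,\qquad a=h+k .
\]
Here $B=\K[\xi,\eta,h,k]/\langle\xi\eta-h^\ell-k^\ell\rangle$. We give $\mathbb H_q$ the grading with $\deg x=\deg y=1$, so that $\deg h=\deg k=2$ and $\deg\xi=\deg\eta=\ell$. An automorphism $\psi$ of a graded algebra is \emph{unipotent} if, for every homogeneous $z$, all terms of $\psi(z)-z$ have degree greater than $\deg z$. Let $\mathcal N$ be the group of unipotent automorphisms of the commutative algebra $B$ which commute with $\sigma$.

\begin{theorem}\label{T:hq}
We have
\[
\Aut_\K\mathbb H_q\simeq\mathcal N\rtimes\big((\K^*)^2\rtimes\Z/2\Z\big),
\]
where the torus rescales $x$ and $y$, and $\Z/2\Z$ interchanges them. Each element of $\mathcal N$ acts by its unique unipotent extension to $\mathbb H_q$.
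\end{theorem}

\begin{proof}
The abelianization of $\mathbb H_q$ is $\K[x,y]/\langle x^2y,xy^2\rangle$. Every automorphism preserves the two axes in its spectrum, up to order, and hence their common point. So it preserves the augmentation ideal of $\mathbb H_q$, and its linear part is diagonal or antidiagonal. All such linear maps are automorphisms. It remains to identify the unipotent automorphisms of $\mathbb H_q$ with $\mathcal N$.

We first show that $B$ is stable under all automorphisms. It is generated by the normal elements $\xi,\eta,h,k$, so it suffices to show that it contains every normal element $z\neq0$. Define the automorphism $\nu$ by $zz'=\nu(z')z$. As $\mathbb H_q$ is a bigraded domain, comparing extreme components gives $\nu(x)=\lambda_1x$ and $\nu(y)=\lambda_2y$. Both $h$ and $k$ are linear combinations of $xy$ and $yx$, so $\nu$ multiplies them by $\lambda_1\lambda_2$. Since $hk$ is central, $\lambda_1\lambda_2=\pm1$. If $z$ has a nonzero component in $A_i$, then $q^i=\lambda_1\lambda_2$, and so $i=0$ because $\ell$ is odd. Thus $z\in B$.

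Let $\phi$ be a unipotent automorphism of $\mathbb H_q$, with restriction $\psi$ to $B$. Then $\phi(x)b=\psi\sigma\psi^{-1}(b)\phi(x)$ for $b\in B$. The component of $\phi(x)$ in $A_1$ is nonzero, so $\psi\sigma\psi^{-1}=\sigma$ and $\psi\in\mathcal N$. We have $B^*=\K^*$. By Lemma~\ref{L:lift}, the automorphisms trivial on $B$ are the maps $(x,y)\mapsto(\zeta x,\zeta^{-1}y)$ with $\zeta\in\mu_\ell$. Only the identity among these is unipotent, so $\phi\mapsto\psi$ is injective.

Conversely, let $\psi\in\mathcal N$. Conjugating $\psi$ by the action of $\K^*$ which defines the grading gives a family $\psi_\lambda$, with $\psi_1=\psi$. Since $\psi$ is unipotent, this family extends to an automorphism of $B[\lambda]$ with $\psi_0=\mathrm{id}$. Let $\mathcal U$ be the smooth locus of $\operatorname{Spec}B$. Then $\Cl(B)=\operatorname{Pic}(\mathcal U)=\operatorname{Pic}(\mathcal U\times\mathbb A^1)$, so $\psi_0$ and $\psi_1$ act in the same way on $\Cl(B)$. By Lemma~\ref{L:lift}, $\psi$ extends to $\mathbb H_q$. The linear part of an extension is a graded automorphism which is trivial on $B$. Composing with its inverse gives a unipotent extension.
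\end{proof}

The group $\mathcal N$ is infinite dimensional. Indeed, for every polynomial $P$ it contains the automorphism which fixes $\eta$ and $k$ and sends $h$ to $h+\eta k^{\ell-1}P(\eta,k^\ell)$. When $q$ is not a root of unity, only the factor $(\K^*)^2\rtimes\Z/2\Z$ is present~\cite{AD96,pC95}.

\end{document}
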